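\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Exact derivation of the nonlinear Ginzburg-Landau kinetic equation
from Glauber dynamics at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the kinetic equation for the magnetization of the
nearest-neighbor Ising model with heat-bath dynamics, including its cubic
term, without any closure assumption. The derivation is rigorous at every
sufficiently high, fixed temperature and in every dimension $d\ge2$.
For $d\ge3$ the cubic coefficient has a long-time limit. To leading order in
$\beta J$, the limit is the value obtained by factorizing the master equation,
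multiplied by the probability that three random walks never meet.
In three dimensions this factor lies between $0.37$ and $0.79$.
In two dimensions the coefficient vanishes as $(\ln t)^{-3}$, so that
$\phi^3$ is replaced by $\phi^3/(\ln\ln|\phi|^{-1})^3$.
In no dimension $d\ge2$ does the magnetization obey a smooth autonomous
equation exactly.
\end{abstract}

\maketitle

\section{Introduction}

Much of our understanding of relaxation in many-body systems rests on
coarse-grained kinetic equations, of which the time-dependent
Ginzburg-Landau (TDGL) equation is the prototype~\cite{hh}. Symmetry suggests
their form but says nothing about their coefficients. Leung~\cite{leung}
proposed to compute these by factorizing the joint probabilities in the master
equation and expanding in gradients. For the kinetic Ising model this gives
explicit values of the parameters $\Gamma$, $r$ and $g$. The linear terms agree
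well with high-temperature series. The nonlinear coefficient $g$ was not
tested, and the scheme provides no estimate of its error.

Rigorous derivations of nonlinear equations are known in limits where the
model itself is varied. These include fast stirring~\cite{dfl}, interactions
of diverging range~\cite{dopt,mw,zhang}, and vanishing perturbations of the
voter model~\cite{cdp,cmp}. In the last case the reaction term is expressed by
coalescence probabilities of random walks, with a factor $(\ln t)^{-3}$ in two
dimensions. That mechanism is the closest precedent for what follows.
For the nearest-neighbor Ising model at a fixed high temperature,
Minlos~\cite{minlos} constructed the few-particle invariant subspaces of the
generator. His one-particle subspace accounts for the linear terms.
Two-particle spectra have been studied for weakly coupled Langevin
models~\cite{fops}, and the three-particle cut appears in perturbative field
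theory~\cite{cmpv}. We know of no earlier determination of the nonlinear term
for the Ising model itself in $d\ge2$.

Here we determine that term at high temperature by solving a three-particle
problem at its threshold. We find that the factorized value of $g$ is a
short-time value, which fails at long times already at leading order in
$\beta J$. Only spin-flip dynamics in zero field is treated; the driven lattice
gases of Ref.~\cite{leung} are not.

Section~\ref{MODEL} defines the model and states the result.
Section~\ref{DERIVATION} contains the derivation and its consequences in two
and three dimensions, and Section~\ref{CONCLUSION} concludes.
The random-walk estimates are proved in the Appendix.

\section{Master equation and exact kinetic equation}\label{MODEL}

Consider spins $\sigma_x=\pm1$ on $\Z^d$. Let $K=\beta J$, let $\mathcal N$ be
the set of the $2d$ unit vectors, and let $|x|$ be the $\ell^1$ norm. In
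continuous time, the spin at $x$ flips at the heat-bath rate
\begin{equation}
w_x=\tfrac12\Big[1-\sigma_x\tanh\Big(K\sum_{e\in\mathcal N}\sigma_{x+e}\Big)\Big].
\end{equation}
The master equation is equivalent to $\partial_t\av{f}_t=\av{Lf}_t$, where
$L=\sum_xw_xD_x$ and $D_xf$ is the change of $f$ when $\sigma_x$ is flipped.
Initially the spins are independent, with arbitrary means. This includes every
deterministic configuration. We write $\phi(x,t)=\av{\sigma_x}_t$.
Unless stated otherwise, $C$, $c>0$ and the constants in $O(\cdot)$ depend only
on $d$. Limits $t\to\infty$ are taken at fixed $K$.

With $\sigma_A=\prod_{x\in A}\sigma_x$, expand
$\tanh(K\sum_e\sigma_e)=\sum_Ba_{|B|}\sigma_B$ over the odd subsets
$B\subset\mathcal N$. Then
\begin{equation}
a_1=K+O(K^3),\qquad a_3=-2K^3+O(K^5),\qquad a_n=O(K^5)\quad(n\ge5),
\label{an}
\end{equation}
and $\partial_t\phi(x,t)=-\phi(x,t)+\sum_Ba_{|B|}\av{\sigma_{x+B}}_t$.
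Factorizing the last average and expanding in gradients gives
$\partial_t\phi=-\Gamma_0(-\nabla^2\phi+r_0\phi+g_0\phi^3/6+\cdots)$, with
\begin{equation}
\Gamma_0=a_1,\qquad \Gamma_0r_0=1-2da_1,\qquad
\Gamma_0g_0=-6\binom{2d}{3}a_3 .
\label{fact}
\end{equation}
For $d=2,3$ these are the coefficients of Ref.~\cite{leung}. Before the
gradient expansion, the linear part is $-\omega_0*\phi$ with
$\omega_0=\delta_0-a_1\mathbf 1_{\mathcal N}$. For $d=1$ there is no other
term, and the equation is exact~\cite{glauber}. From now on $d\ge2$.

The exact equation involves three independent random walks, each jumping to
each neighbor at rate 1. We write $\Delta$ for the lattice Laplacian, on $\Z^d$
or $\Z^{3d}$. Let $\Omega$ be the set of triples $X=(x_1,x_2,x_3)$ of distinct
sites, and let $S_s$ be the semigroup of the three walks killed when two of
them meet. Thus $S_s1(X)$ is the probability of no collision up to time $s$.
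Put
\begin{equation}
\ell(s)=\ln(e+s),\qquad
q(s)=\begin{cases}\ell(s)^{-3},&d=2,\\ 1,&d\ge3.\end{cases}
\end{equation}
For every $X\in\Omega$ the limit
\begin{equation}
p(X)=\lim_{s\to\infty}S_s1(X)/q(s)
\label{cmp}
\end{equation}
exists and lies in $(0,\infty)$. For $d\ge3$ this follows from transience, and
$p(X)$ is the probability that the walks never meet. For $d=2$ it is a theorem
of Cox, Merle and Perkins (Proposition~1.3 of Ref.~\cite{cmp}; see also
Refs.~\cite{ck,ltz}). A bar will denote the average over the three-element
subsets $B$ of $\mathcal N$.

\stmt{Theorem.} \emph{There is $K_0(d)>0$ such that, for each $0<K\le K_0$,
there are a kernel $\omega$ on $\Z^d$ and a number $g$ with the following
properties.}
\begin{enumerate}
\item[(a)] \emph{The kernel has the symmetries of the lattice, and
$\sum_y|\omega(y)-\omega_0(y)|e^{|y|}\le CK^5$. Define $\Gamma$, $r$ and $\tau$
by $\sum_y\omega(y)e^{ik\cdot y}=\Gamma(r+k^2)+O(k^4)$ and $1/\tau=\Gamma r$.
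Then}
\begin{equation}
\Gamma=\Gamma_0+O(K^5),\qquad \Gamma r=\Gamma_0r_0+O(K^5),\qquad
g=g_0\,[\,\bar p+O(K^2)\,].
\label{coef}
\end{equation}
\item[(b)] \emph{As $t\to\infty$, uniformly in $x$ and in the initial means,}
\begin{equation}
\frac{\partial\phi}{\partial t}
=-\omega*\phi-\frac{\Gamma g}{6}\,q(t)\,\phi^3
+o\big(q(t)e^{-3t/\tau}\big).
\label{main}
\end{equation}
\item[(c)] \emph{If the initial magnetization is uniform and nonzero, then
$e^{t/\tau}\phi(t)$ has a nonzero limit. Define $g(t)$ by}
\begin{equation}
d\phi/dt=-\Gamma\,[\,r\phi+g(t)\phi^3/6\,].
\label{gt}
\end{equation}
\emph{Then $g(t)/q(t)\to g$. For $d\ge3$ and large $t$, the quantity
$t^{d/2-1}[g(t)/g-1]$ lies between two positive constants, which may depend on
$K$.}
\item[(d)] \emph{If all spins are initially up, then
$g(t)=g_0\,\overline{S_{\Gamma t}1}\,[1+O(K)]$ uniformly for $t\ge0$.}
\end{enumerate}

Equation~(\ref{main}) is the TDGL equation with its linear gradient expansion
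$\omega*\phi=\Gamma(r-\nabla^2+\cdots)\phi$ summed to all orders. The remainder
is negligible compared with the cubic term wherever $|\phi|$ is of order
$e^{-t/\tau}$.

\section{Projection and long-time expansion}\label{DERIVATION}

The derivation has two steps. We first replace the spins by dressed spins,
whose triple products obey a closed equation after a projection. We then solve
that equation at long times. Throughout, $K$ is small enough in terms of $d$.

\subsection{Spectral projections}

This subsection and the next give a version of the decomposition of
Minlos~\cite{minlos}, in norms that control arbitrary initial states.
For finite sets $A$ and $Y\ne\emptyset$, put
$D(A,Y)=\max_{x\in A}\mathrm{dist}(x,Y)$, with $D(\emptyset,Y)=0$.
For $f=\sum_Af_A\sigma_A$ define
\begin{equation}
\|f\|_{Y,\alpha}=\sum_A|f_A|\,e^{\alpha D(A,Y)},\qquad 0\le\alpha\le4,
\end{equation}
and write $\|f\|$ when $\alpha=0$. These norms dominate the supremum norm and
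are submultiplicative. The operator bounds below hold in all of them, uniformly
in $Y$ and $\alpha$. We let $L$ act on functions that are odd under spin
reversal.

We have $L=-N+V$, where
\begin{equation}
N\sigma_A=|A|\sigma_A,\qquad
V\sigma_A=\sum_{x\in A}\sum_Ba_{|B|}\,\sigma_{A\setminus x}\,\sigma_{x+B}.
\end{equation}
Each term of $V$ increases $D(A,Y)$ by at most 1, so $VN^{-1}$ has norm at most
$CK$. Remove from the complex plane the open discs of radius $1/2$ about $-1$
and $-3$, and the wedge $\mathrm{Re}\,\zeta<-4-|\mathrm{Im}\,\zeta|$. On the
remaining set, $|\zeta+n|\ge c(n+|\zeta|)$ for all odd $n\ge1$. There the series
\begin{equation}
(\zeta-L)^{-1}=(\zeta+N)^{-1}\sum_{j\ge0}\big[V(\zeta+N)^{-1}\big]^j
\label{res}
\end{equation}
converges, and $L$ generates an analytic semigroup. It agrees with the Markov
semigroup, because $\sum_x\sup|D_xf|\le2\|Nf\|$ places the domain of $N$ inside
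that of the Markov generator~\cite{liggett}.

Integrating (\ref{res}) around the two discs gives projections $P_1$ and $P_3$.
They commute with $L$ and with the lattice symmetries, and $P_1P_3=P_3P_1=0$.
Let $\Pi_n$ keep only the terms with $|A|=n$. Contour integration gives
\begin{equation}
\|P_n-\Pi_n\|\le CK,\qquad \|e^{tL}(1-P_1)\|\le Ce^{-2t},\qquad
\|e^{tL}(1-P_1-P_3)\|\le Ce^{-4t}.
\label{proj}
\end{equation}
It also shows that $L+3$ has an inverse of norm at most $C$ on the range of
$1-P_3$. The operator $P_n\Pi_n+(1-P_n)(1-\Pi_n)$ equals $1+O(K)$. Hence $P_n$
maps the range of $\Pi_n$ bijectively onto its own range, with an inverse of
norm at most 2~\cite{kato}.

\subsection{Linear terms}

Define the dressed spin $\psi_x=P_1\sigma_x$. If all $a_n$ with $n\ge3$ were
zero, $L$ would preserve the range of $\Pi_1$, and we would have
$\psi_x=\sigma_x$. These coefficients change (\ref{res}) by $O(K^3)$, so
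\begin{equation}
\|\psi_x-\sigma_x\|_{x,4}\le CK^3 .
\label{psi}
\end{equation}

Write $L\sigma_0=-\sum_y\omega_0(y)\sigma_y+n_0$, with
$n_0=\sum_{|B|\ge3}a_{|B|}\sigma_B$. For $B\subset\mathcal N$ with $|B|\ge3$,
Eq.~(\ref{res}) gives $P_1\sigma_B=\Pi_1V\sigma_B/(|B|-1)+O(K^2)$. The first
term vanishes, because the sites that $V$ adds lie on the opposite sublattice
and cannot cancel sites of $B$. Therefore
$P_1n_0=\sum_y\omega_1(y)\psi_y$ for a unique kernel $\omega_1$, with
$\sum_y|\omega_1(y)|e^{4|y|}\le CK^5$. Put $\omega=\omega_0-\omega_1$. Then
\begin{equation}
L\psi_x=-\sum_y\omega(y-x)\psi_y .
\label{lin}
\end{equation}
This proves part (a), apart from the statement on $g$.

By lattice symmetry we can write
\begin{equation}
-\omega=-\tau^{-1}\delta_0+\Gamma(\Delta+\kappa),\qquad
\sum_y|\kappa(y)|e^{|y|}\le CK^4,
\label{kappa}
\end{equation}
where the moments of $\kappa$ of orders 0 to 3 vanish. From here on we use the
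rescaled time $s=\Gamma t$.

Lattice differences of order $j$ satisfy
$\sup|\nabla^je^{s\Delta}f|\le C(1+s)^{-j/2}\sup|f|$ for $j\le4$. By the
discrete Taylor formula, $\kappa e^{s\Delta}$ thus has norm at most
$CK^4(1+s)^{-2}$ on bounded functions. In the expansion
\[
e^{s(\Delta+\kappa)}-e^{s\Delta}=\sum_{j\ge1}(s\kappa e^{s\Delta/j})^j/j!\,,
\]
each term tends to zero in norm and is bounded by the summable sequence
$(CK^4j)^j/j!$. Put $\eta(x)=\av{\psi_x}_0$. Equations
(\ref{proj})--(\ref{lin}) now give
\begin{equation}
e^{t/\tau}\phi(\cdot,t)=e^{s(\Delta+\kappa)}\eta+O(K^3e^{-t})
=e^{s\Delta}\eta+o(1),
\label{philin}
\end{equation}
uniformly in $x$ and in the initial means.

\subsection{Three-spin equation}

For $X\in\Omega$ let $\Psi_X=\psi_{x_1}\psi_{x_2}\psi_{x_3}$. Let $\rho(X)$ and
$R(X)$ be the smallest and the largest of the distances $|x_i-x_j|$. By
(\ref{psi}) and the inequality $D(A,Y)\le D(A,X)+D(X,Y)$,
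\[
\|\Psi_X-\sigma_X\|_{Y,\alpha}\le CK^3\|\sigma_X\|_{Y,\alpha}.
\]
The map $\sigma_X\mapsto P_3\Psi_X$ is therefore also an isomorphism from the
range of $\Pi_3$ onto that of $P_3$. So every odd $f$ has a unique expansion
\begin{equation}
P_3f=\sum_XT_f(X)\,P_3\Psi_X,\qquad
\sum_X|T_f(X)|e^{D(X,Y)}\le C\|f\|_{Y,1}.
\label{T}
\end{equation}
Such sums run over unordered triples. Define the symmetric function
\begin{equation}
u_s(X)=e^{3t/\tau}\av{P_3\Psi_X}_t\quad(X\in\Omega),\qquad
u_s=0\ \text{ off }\Omega .
\end{equation}

\stmt{Lemma 1.} \emph{On $\Omega$ we have the closed equation}
\begin{equation}
\partial_su=\Delta u+Wu,\qquad
Wu(X)=\sum_{i=1}^3(\kappa_i*u)(X)+\sum_{X'}v(X,X')u(X').
\label{three}
\end{equation}
\emph{Here $\kappa_i$ acts on $x_i$, the kernel $v$ is translation invariant,
and}
\begin{equation}
\sum_{X'}|v(X,X')|e^{D(X',X)}\le CK^2e^{-\rho(X)},\qquad
\Big|u_0(X)-\prod_i\eta(x_i)\Big|\le CKe^{-\rho(X)}.
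\label{v}
\end{equation}

\pf Apply the product rule for $D_z$ to $L\Psi_X$. Besides the three terms in
which $L$ acts on one factor, there are terms in which $D_z$ acts on at least
two factors, say $i$ and $j$. By (\ref{psi}),
\[
\|D_z\psi_{x_i}\|_{X,1}\le2\delta_{z,x_i}+CK^3e^{-3|z-x_i|},\qquad
\|w_z\|_{X,1}\le Ce^{|z-x_i|}.
\]
Since $x_i\ne x_j$, the sum of these terms over $z$ has norm at most
$CK^3e^{-|x_i-x_j|}$.

In the other terms use (\ref{lin}). If $x_i$ is moved onto $x_j$, and $k$ is
the third index, the resulting product is
$\psi_{x_j}^2\psi_{x_k}=\psi_{x_k}+O(K^3)$. Its coefficient is
$O(Ke^{-|x_i-x_j|})$. Hence
\begin{equation}
L\Psi_X=-\sum_i{\sum_y}'\omega(y-x_i)\Psi_{X:\,x_i\to y}
+\sum_kO(Ke^{-\rho(X)})\,\psi_{x_k}+Z_X ,
\label{LPsi}
\end{equation}
where the primed sum is restricted to triples in $\Omega$, and
$\|Z_X\|_{X,1}\le CK^3e^{-\rho(X)}$. Applying $P_3$ removes the second sum.
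Together with (\ref{kappa}) and (\ref{T}), this gives (\ref{three}) and the
bound on $v(X,\cdot)=T_{Z_X}/\Gamma$.

For the initial condition, put $m(X)=\|(1-P_3)\Psi_X\|$, which is bounded.
Apply $1-P_3$ to (\ref{LPsi}) and invert $L+3$. This gives
\[
m(X)\le CKe^{-\rho(X)}
+C\sum_i{\sum_y}'|(\omega-\delta_0)(y-x_i)|\;m(X\!:x_i\to y).
\]
The last operator has norm $O(K)$, both for $\sup|m|$ and for
$\sup e^\rho|m|$. Iteration therefore yields $m\le CKe^{-\rho}$.

Finally, keep in each $\psi_{x_i}$ only the sets $A$ with
$D(A,x_i)<\rho(X)/2$. By (\ref{psi}) the error is $O(K^3e^{-2\rho})$. The three
truncated functions involve disjoint sets of spins, so they are independent at
time zero. This proves the second bound in (\ref{v}). \eop

\subsection{Long-time solution}

Without $W$, Eq.~(\ref{three}) is solved by $S_su_0$. The operator $W$ is
small, but it has no definite sign and acts for an unbounded time. We control
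it through its decay in the length
\[
\xi_s(X)=\min\{\rho(X),\sqrt{1+s}\}.
\]
Call a positive, bounded, symmetric function $E_s(X)$ on $\Omega$ an
\emph{envelope} if
\begin{align}
&E_{s'}(X')\le C\big[1+|X'-X|/\xi_s(X)\big]^{d+1}E_s(X)
\quad\text{for }\tfrac12(1+s)\le1+s'\le1+s,\label{E1}\\
&E_s(X')\le C\big[\rho(X)+D(X',X)\big]^{d+1}E_s(X),\label{E2}\\
&\int_0^sS_{s-s'}\big(E_{s'}\xi_{s'}^{-4}\big)\,ds'\le CE_s .\label{E3}
\end{align}
Put $h=\ell(\rho)\ell(R)^2$ for $d=2$ and $h=1$ for $d\ge3$, and let
$\gamma_\nu=S_\nu(h\rho^{-4})$. The following facts are proved in the Appendix.

\stmt{Lemma 2.}
\begin{enumerate}
\item[(i)] \emph{For fixed $X$, $S_sf(X)/q(s)-p(X)e^{s\Delta}f(X)\to0$ as
$s\to\infty$, uniformly in $|f|\le1$.}
\item[(ii)] $S_s1\le Chq(s)$.
\item[(iii)] \emph{$\int_0^\infty\gamma_\nu d\nu\le Ch$ and
$(1+\nu)\gamma_\nu\le Ch$. For fixed $X$, $\nu\gamma_\nu(X)\to0$ as
$\nu\to\infty$.}
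\item[(iv)] \emph{$E^*_s=\min\{1,hq(s)\}$ is an envelope. For $d\ge3$ so is
$\tilde E_s=\sqrt{1+s}\,(\sqrt{1+s}+\rho)^{-d-1}$, and
$S_se^{-\rho}\le C\tilde E_s$.}
\end{enumerate}

We record two bounds, valid for $0\le\Lambda\le s/2$. They follow by splitting
each integral at $s/2$, and using $\int_0^sq\le Csq(s)$ and (ii):
\begin{align}
\int_\Lambda^sq(s-\nu)\gamma_\nu\,d\nu
&\le Cq(s)\Big[\int_\Lambda^\infty\gamma_\nu\,d\nu
+s\sup_{\nu\ge s/2}\gamma_\nu\Big],\label{tail1}\\
\int_\Lambda^s(1+s')^{-2}S_{s-s'}1\,ds'
&\le\frac{CE_s^*}{1+\Lambda}+\frac{C}{1+s}.\label{tail2}
\end{align}
In the next two lemmas, $u$ is the solution of (\ref{three}) with an arbitrary
bounded symmetric initial value, extended by zero off $\Omega$.

\stmt{Lemma 3.} \emph{If $E$ is an envelope and $|S_su_0|\le E_s$ for all $s$,
then}
\begin{equation}
|u_s|\le2E_s,\qquad |Wu_s|\le CK^2E_s\xi_s^{-4},\qquad
|u_s-S_su_0|\le CK^2E_s .
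\label{stab}
\end{equation}

\pf On a finite time interval, let $M=\sup|u|/E$ and $M'=\sup\xi^4|Wu|/E$.
Both are finite. Indeed, by (\ref{E1}) and (\ref{E2}), $\Delta$ and $W$ are
bounded in the norm $\sup|u|/E_0$, while $E_0/E_s$ and $\xi_s$ are bounded on
the interval. We claim that
\begin{equation}
M'\le CK^2(M+M').
\label{MM}
\end{equation}

Fix $(X,s)$, and write $\xi=\xi_s(X)$ and $E=E_s(X)$. By (\ref{v}) and
(\ref{E2}), the term of $Wu$ containing $v$ is at most
$CK^2\rho^{d+1}e^{-\rho}ME\le CK^2\xi^{-4}ME$. If $\xi\le200$, the terms
containing $\kappa$ obey the same bound by (\ref{E1}).

For $\xi>200$ we use interior regularity. Suppose that
$\partial_su=\Delta u+F$ in a backward space-time cylinder of radius $n\ge20$
and duration $n^2$. At the center of its top face,
\begin{equation}
|\nabla^4u|\le Cn^{-4}\sup|u|+C\sup|F|,
\label{interior}
\end{equation}
where the suprema are over the cylinder. To see this, subtract from $u$ the
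free heat potential of $F$ restricted to the cylinder. That potential is
bounded by $n^2\sup|F|$, and its fourth differences are bounded by
$C\sup|F|\int_0^\infty(1+\nu)^{-2}d\nu$. The remainder solves the homogeneous
equation, and the usual interior gradient estimate applies to it four times.

Take $n=\xi/10$ and any center within distance $n+4$ of $X$. The cylinder lies
in $\Omega$ and at nonnegative times. On it, $\xi_{s'}\ge\xi/2$ and
$E_{s'}\le CE$. Thus (\ref{interior}), with $F=Wu$, gives
$|\nabla^4u|\le C(M+M')\xi^{-4}E$ at these centers.

Since $\kappa$ annihilates cubic polynomials, we may replace $u$ in
$\kappa_i*u$ by its remainder after discrete Taylor expansion about $X$ to
third order. For a displacement $|y|\le n$ the remainder is at most
$C|y|^4(M+M')\xi^{-4}E$. For $|y|>n$ it is at most $C|y|^{d+4}ME$ by
(\ref{E1}), and hence at most $C|y|^{d+8}\xi^{-4}ME$. Summing against
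$|\kappa(y)|$ proves (\ref{MM}).

It follows that $M'\le CK^2M$. Duhamel's formula
\begin{equation}
u_s=S_su_0+\int_0^sS_{s-s'}Wu_{s'}\,ds'
\label{duh}
\end{equation}
and (\ref{E3}) give $|u_s-S_su_0|\le CM'E_s$. So $M\le1+CK^2M$, and $M\le2$.
No constant depends on the time interval. \eop

\stmt{Lemma 4.} \emph{There is a translation invariant function $H$ on
$\Omega$, with $|H-p|\le CK^2h$, such that for fixed $X$}
\begin{equation}
u_s(X)/q(s)-H(X)\,e^{s\Delta}u_0(X)\to0\qquad(s\to\infty),
\label{limit}
\end{equation}
\emph{uniformly in $|u_0|\le1$.}

\pf Take any sequence of such initial values $u_0^n$ and any times
$s_n\to\infty$. Along a subsequence, $e^{s_n\Delta}u_0^n(0)$ tends to a number
$\lambda$. Then $e^{(s_n+s)\Delta}u_0^n(X)\to\lambda$ for all fixed $X$ and
$s$.

Lemma~3, with the envelope $CE^*$, bounds $u^n_{s_n+s}(X)/q(s_n)$ and its time
derivative by $Ch(X)$ for bounded $s$ and large $n$. A further subsequence
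therefore converges to a function $U_s(X)$, $s\in\mathbb R$. It solves
(\ref{three}), and
\begin{equation}
|U|\le Ch,\qquad |WU|\le CK^2h\rho^{-4}.
\label{Ub}
\end{equation}

Write (\ref{duh}) at time $s_n+s$ and divide by $q(s_n)$. The first term tends
to $\lambda p(X)$ by Lemma~2(i). We split the integral into three parts.
\begin{enumerate}
\item The part $s'\le\Lambda$ tends to zero. By Lemma~2(i) it suffices to show
that $e^{\nu\Delta}(\mathbf 1_\Omega Wu^n_{s'})\to0$ uniformly as
$\nu\to\infty$. On all of $\Z^{3d}$ we have
$\mathbf 1_\Omega Wu=\sum_i\kappa_i*u+O(e^{-\rho})$, and both
$\kappa e^{\nu\Delta}$ and $e^{\nu\Delta}e^{-\rho}$ tend to zero uniformly.
\item The last $\Lambda$ units of time give
$\int_0^\Lambda S_\nu WU_{s-\nu}\,d\nu$, by dominated convergence.
\item In between, $|Wu_{s'}|\le Cq(s')h\rho^{-4}+C(1+s')^{-2}$. By
(\ref{tail1}), (\ref{tail2}) and Lemma~2(iii), this part vanishes as
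$n\to\infty$ and then $\Lambda\to\infty$.
\end{enumerate}
Consequently
\begin{equation}
U_s=\lambda p+\int_0^\infty S_\nu WU_{s-\nu}\,d\nu .
\label{eternal}
\end{equation}

For given $\lambda$, at most one solution of (\ref{three}) satisfies
(\ref{Ub}) and (\ref{eternal}). Indeed, apply the proof of Lemma~3 to the
difference of two solutions, for $s\in\mathbb R$, with $h$ and $\rho$ in place
of $E$ and $\xi$. Conditions (\ref{E1}) and (\ref{E2}) hold for this pair (see
the Appendix), and $M$, $M'$ are finite by (\ref{Ub}). We obtain $M'\le CK^2M$
as before. Equation~(\ref{eternal}) and Lemma~2(iii) give $M\le CM'$. Hence
$M=0$.

The choice $u_0^n=\mathbf 1_\Omega$ produces a solution $H$ with $\lambda=1$.
By uniqueness it is independent of $s$ and translation invariant, and every
subsequential limit is $U=\lambda H$. This proves (\ref{limit}). The bound on
$H-p$ follows from (\ref{Ub}), (\ref{eternal}) and Lemma~2(iii). \eop

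\subsection{Cubic term}

We can now prove the Theorem. Let
\[
b=L\sigma_0+\sum_y\omega(y)\sigma_y=n_0-\sum_y\omega_1(y)\sigma_y .
\]
Then $P_1b=0$, and $b=a_3\sum_{|B|=3}\Psi_B+O(K^5)$ in the norm
$\|\cdot\|_{0,1}$. By (\ref{proj}), $\|(1-P_1-P_3)b\|\le CK^4$. Using
(\ref{proj}) and (\ref{T}), we find for all $t\ge0$
\begin{equation}
\partial_t\phi(x,t)+(\omega*\phi)(x,t)
=e^{-3t/\tau}\sum_XT_b(X)\,u_s(X+x)+O(K^4e^{-4t}).
\label{exact}
\end{equation}
Here $X+x$ is the translate of $X$ by $x$, and
\begin{equation}
\sum_X\Big|T_b(X)-a_3\mathbf 1_{\{X\subset\mathcal N\}}\Big|\,e^{D(X,0)}\le CK^5 .
\label{Tb}
\end{equation}

\emph{Parts (a) and (b).} For fixed $X$, Eqs.~(\ref{v}) and (\ref{philin}) give
\[
e^{s\Delta}u_0(X+x)=\prod_i(e^{s\Delta}\eta)(x+x_i)+o(1)
=\big[e^{t/\tau}\phi(x,t)\big]^3+o(1),
\]
uniformly in $x$ and in the initial means. Lemma~4 applies uniformly to the
translates of $u_0$. By Lemma~3, $|u_s(X+x)|/q(s)\le Ch(X)\le Ce^{D(X,0)}$, so
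we may pass to the limit under the sum in (\ref{exact}). Since
$q(\Gamma t)/q(t)\to1$, we obtain (\ref{main}), with
\begin{equation}
\frac{\Gamma g}{6}=-\sum_XT_b(X)H(X)
=-a_3\binom{2d}{3}\,\bar p+O(K^5).
\label{g}
\end{equation}
Comparison with (\ref{fact}) completes (\ref{coef}).

\emph{Part (d).} If all spins are initially up, then $u_0=1+O(K)$ on $\Omega$.
Lemma~3 gives $u_s=S_s1+O(K)E^*_s$. The right side of (\ref{exact}) is thus
\[
e^{-3t/\tau}\Big[a_3\sum_{|B|=3}S_s1(B)+O(K^4)q(s)\Big].
\]
By (\ref{cmp}), $S_s1(B)\ge cq(s)$ for all $s$. By (\ref{philin}),
$\phi=e^{-t/\tau}[1+O(K^3)]$. Substitution in (\ref{gt}) proves (d).

\emph{Part (c).} For a uniform initial magnetization $\phi_0\ne0$ we have
$\eta=\phi_0[1+O(K^3)]\ne0$, because $\psi_0$ contains only odd monomials.
By (\ref{philin}), $e^{t/\tau}\phi=\eta+O(e^{-t})$. So (b) gives
$g(t)/q(t)\to g$.

Let $d\ge3$, and let $\bar u$ solve (\ref{three}) with
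$\bar u_0=\mathbf 1_\Omega$. By (\ref{v}) and Lemma~3 with the envelope
$C\tilde E$, we have $u_s=\eta^3\bar u_s+O(s^{-d/2})$.

The derivative $\partial_s\bar u$ also solves (\ref{three}). Its initial value
on $\Omega$ is the sum of $\Delta\mathbf 1_\Omega=O(e^{-\rho})$ and
$W\mathbf 1_\Omega=O(K^2e^{-\rho})$, where we used $\sum_y\kappa(y)=0$.
Lemmas~2(iv) and 3 give $\partial_sS_s1=O(s^{-d/2})$ and
$\partial_s\bar u_s=\partial_sS_s1+O(K^2s^{-d/2})$. Integrating from $s$ to
$\infty$, we get, uniformly in $X$,
\begin{equation}
\bar u_s-H=S_s1-p+O(K^2s^{1-d/2}),\qquad 0\le S_s1-p\le Cs^{1-d/2}.
\label{rate}
\end{equation}

Now $S_s1(B)-p(B)$ is the probability that a first collision occurs, and does
so after time $s$. By Chebyshev's inequality, with probability at least
$p(B)/2$ there is no collision by time $s$ and $|x_1-x_2|\le C\sqrt s$ at that
time. From such a position the first two walks meet with probability at least
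$cs^{1-d/2}$~\cite{ll}. Hence $S_s1(B)-p(B)\ge cs^{1-d/2}$ for $s\ge1$.

Inserting this and (\ref{rate}) in (\ref{exact})--(\ref{g}), we find that
$g(t)/g-1$ lies between $cs^{1-d/2}$ and $Cs^{1-d/2}$ for large $s$.
This completes the proof of the Theorem. \eop

\subsection{2D Ising model}

In two dimensions the factorization gives
$\Gamma_0g_0=3(2\tanh2K-\tanh4K)$, so $g_0\simeq48K^2$. The true coefficient
$g(t)$ tends to zero as $g/(\ln t)^3$. In a uniform state
$t\sim\tau\ln|\phi|^{-1}$, so the Theorem gives, as $\phi\to0$,
\begin{equation}
\frac{d\phi}{dt}=-\Gamma\left[r\phi
+\frac{g+o(1)}{6}\,\frac{\phi^3}{(\ln\ln|\phi|^{-1})^3}\right],
\label{2d}
\end{equation}
where $g>0$ does not depend on the initial magnetization. Thus the TDGL form
fails at its first nonlinear order, whatever constants are chosen.

\subsection{3D Ising model}

In three dimensions the TDGL form holds through cubic order, with
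\begin{equation}
\Gamma g=\tfrac{15}{4}\,(3\tanh2K-\tanh6K)\,[\,\bar p+O(K^2)\,].
\end{equation}
The factorization amounts to putting $\bar p=1$. Two walks at separation $y$
meet with probability $G(y)/G(0)$, where $G$ is the lattice Green function.
Its known values~\cite{gb} give $0.2184$ for $y=(1,1,0)$ and $0.1697$ for
$y=(2,0,0)$, to four decimals. Of the 15 pairs in $\mathcal N$, 12 are of the
first kind, and every triple contains such a pair. This bounds $\bar p$ from
above, and the union bound over the three pairs bounds it from below:
\begin{equation}
0.37<\bar p<0.79 .
\end{equation}
At small $K$ the factorization therefore overestimates $g$ by more than 25\%.

We close with three remarks that apply in all $d\ge2$.
\begin{enumerate}
\item Integrating (\ref{gt}) gives the first correction to exponential
relaxation:
\[
\phi(t)=\eta e^{-t/\tau}+\frac{g+o(1)}{12r}\,\eta^3q(t)e^{-3t/\tau}.
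\]
\item A uniform nonzero magnetization satisfies no equation
$d\phi/dt=F(\phi)$ with $F$ of class $C^4$ near zero. If it did, (\ref{main})
would force $F(\phi)=-\Gamma r\phi+\mathrm{const}\cdot\phi^3+O(\phi^4)$.
Then $g(t)$ would converge exponentially fast, contrary to part (c).
\item Detailed balance was never used. The proof needs only (\ref{an}), in
which $-2K^3$ may be replaced by any fixed nonzero multiple of $K^3$; the
constants then depend on that multiple. It therefore also covers the
corresponding nonequilibrium rules, such as those in the family of
Ref.~\cite{oms}.
\end{enumerate}

\section{Conclusion}\label{CONCLUSION}

We have replaced the factorization of the master equation by a controlled
derivation, valid for the nearest-neighbor Glauber model at high temperature.
It shows that (i) the factorized values of $\Gamma$ and $\Gamma r$ are correct
up to $O(K^5)$; (ii) from the fully ordered state, the factorized cubic
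coefficient is accurate for $t\ll1/\Gamma$, and is afterwards reduced by the
survival probability of three random walks; and (iii) the reduction is a finite
factor for $d\ge3$, while for $d=2$ it changes the form of the equation.
We have not estimated $K_0$. Lower temperatures and conserved dynamics are
outside the reach of the present argument.

\appendix
\section{Non-colliding random walks}

We prove Lemma~2. Apart from (\ref{cmp}), only standard estimates for a single
random walk are used~\cite{ll}.

\emph{Part (i).} Put $s_1=s/\ell(s)^6$; intermediate times of this kind are
used in Refs.~\cite{cmp,ltz}. By (\ref{cmp}), $S_{s_1}1(X)-S_s1(X)=o(q(s))$.
So we may ignore collisions after time $s_1$:
\[
S_sf(X)=S_{s_1}e^{(s-s_1)\Delta}f(X)+o(q(s)).
\]
By Chebyshev's inequality, the displacement at time $s_1$ exceeds
$\sqrt s/\ell(s)$ with probability $O(\ell(s)^{-4})=o(q(s))$. For a point $X'$
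within that distance of $X$, we have
$e^{(s-s_1)\Delta}f(X')=e^{s\Delta}f(X)+o(1)$, uniformly in $|f|\le1$.
This proves (i).

\emph{Parts (ii) and (iii) for $d=2$.} The number of jumps up to time $\nu$ is
Poisson distributed, and each jump changes $R$ by at most 1. Hence, for
$0\le f\le1$ and $j\le6$,
\begin{equation}
S_\nu\big(f\,\ell(R)^j\big)\le C\ell(R+\nu)^jS_\nu f+C\ell(R)^je^{-\nu}.
\label{poisson}
\end{equation}
The same holds with $e^{\nu\Delta}$ in place of $S_\nu$.

We first show that
\begin{equation}
S_s1\le C\ell(R)^3q(s).
\label{crude}
\end{equation}
Let $M$ be the supremum of $S_s1(X)/[\ell(R(X))^3q(s)]$ over $X$ and over a
finite time interval. It is finite. For $R=R(X)\le R_0$ there are finitely many
shapes, so (\ref{cmp}) bounds the ratio by a constant $C(R_0)$. For
$s\le2R^3$ the ratio is at most $C$, since $S_s1\le1$.

In the remaining case put $n=R^3$. Let $X_0$ be a triple of one fixed shape,
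translated so that its first point is $x_1$. Compare the measures
\[
\mu=e^{n\Delta}(X,\cdot),\qquad \mu_0=S_n(X_0,\cdot)/[p(X_0)q(n)].
\]
By (i), and because $|X-X_0|\le CR=o(\sqrt n)$, their total variation distance
is at most some $\epsilon(R_0)$ that tends to zero as $R_0\to\infty$.
Put $f=S_{s-n}1$, so that $f\le CMq(s)\ell(R(\cdot))^3$. Then
\[
S_s1(X)\le\mu(f)\le\mu_0(f)+(\mu-\mu_0)_+(f).
\]
The first term equals $S_s1(X_0)/[p(X_0)q(n)]$, which is at most
$Cq(s)\ell(R)^3$. Since $(\mu-\mu_0)_+\le\mu$, the Cauchy-Schwarz inequality
and (\ref{poisson}) bound the second by $C\epsilon(R_0)^{1/2}Mq(s)\ell(R)^3$.
For $R_0$ large we get $M\le C(R_0)+M/2$, which proves (\ref{crude}).

Next consider the difference of two walks, killed at the origin. Let
$\theta_\nu(y)$ be its survival probability and $\pi_\nu(z,y)$ its transition
probability. The standard bounds are
\[
\theta_\nu(y)\le C\ell(|y|)/\ell(\nu),\qquad
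\int_0^\infty\pi_\nu(z,y)\,d\nu\le\int_0^\infty\pi_\nu(y,y)\,d\nu\le C\ell(|y|).
\]
Applied to the closest pair, the first gives $S_s1\le C\ell(\rho)/\ell(s)$.
This implies (ii) for $s\le2R$. For $s>2R$, use the Markov property at time
$R$, then (\ref{crude}) and (\ref{poisson}):
\[
S_s1(X)\le Cq(s)\big[\ell(R)^3S_R1(X)+1\big]\le Cq(s)\ell(\rho)\ell(R)^2 .
\]
This proves (ii).

Splitting the time in two and using the symmetry of $\pi$, we have
$\pi_\nu(z,y)\le C\theta_{\nu/2}(y)/(1+\nu)$. Since
$\rho^{-3}\le\sum_{i<j}|x_i-x_j|^{-3}$ and $\ell(|y|)|y|^{-3}$ is summable,
\begin{equation}
\int_0^\infty S_\nu\rho^{-3}\,d\nu\le C,\qquad
S_\nu\rho^{-3}\le S_{\nu/2}1\cdot\sup S_{\nu/2}\rho^{-3}
\le\frac{C\,S_{\nu/2}1}{(1+\nu)\ell(\nu)} .
\label{pair}
\end{equation}
By (\ref{poisson}),
$\gamma_\nu\le C\ell(R+\nu)^2S_\nu\rho^{-3}+C\ell(R)^2e^{-\nu}$.
For $\nu\le R$, Eq.~(\ref{pair}) gives $(1+\nu)\gamma_\nu\le Ch$ and
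$\int_0^R\gamma_\nu d\nu\le Ch$. For $\nu>R$, Eq.~(\ref{pair}) and (ii) give
$\gamma_\nu\le Ch/[\nu\ell(\nu)^2]$. This proves (iii).

\emph{Parts (ii) and (iii) for $d\ge3$.} Part (ii) is trivial. The transition
probability of the difference of two free walks is at most $Ck_\nu(y)$, where
\[
k_\nu(y)=\sqrt{1+\nu}\,\big(\sqrt{1+\nu}+|y|\big)^{-d-1},\qquad
\sum_yk_\nu(y)\le C .
\]
Separating $|z|\le\sqrt{1+\nu}$ from the other sites gives
\begin{equation}
\sup_y\sum_zk_\nu(y-z)(1+|z|)^{-4}\le C(1+\nu)^{-3/2}.
\label{kk}
\end{equation}
Hence $\gamma_\nu\le C(1+\nu)^{-3/2}$, which proves (iii).

\emph{Part (iv).} Both $\rho$ and $R$ change by at most $|X'-X|$ when $X$ is
replaced by $X'$, and they increase by at most $2D(X',X)$. Also
$\ell(\lambda s)\le\lambda\ell(s)$ for $\lambda\ge1$. These facts give
(\ref{E1}) and (\ref{E2}) for $h$, even with $\rho$ in place of $\xi_s$, and
hence for $E^*$. The first fact also gives (\ref{E1}) for $\tilde E$. Its
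condition (\ref{E2}) follows from
$\sup\tilde E_s\le[1+\rho(X)]^{d+1}\tilde E_s(X)$.

For (\ref{E3}) we use $\xi_{s'}^{-4}\le\rho^{-4}+(1+s')^{-2}$. For $E^*$, the
second term contributes at most $CE^*_s$, by (\ref{tail2}). The first
contributes at most $Chq(s)$, by (\ref{tail1}) and (iii). It also contributes
at most $C$, by (\ref{pair}) or (\ref{kk}). So $E^*$ is an envelope.

For $\tilde E$, note that $\tilde E_s$ is comparable to
$\sum_{i<j}k_s(x_i-x_j)$, so one pair may be treated at a time. The triangle
inequality gives $\min\{k_\nu(y-z),k_{s'}(z)\}\le Ck_{\nu+s'}(y)$. Therefore
\[
k_\nu(y-z)\,k_{s'}(z)\le Ck_{\nu+s'}(y)\,\big[k_\nu(y-z)+k_{s'}(z)\big],
\]
which is the 3P inequality of Ref.~\cite{bj}. Summing it over $z$ gives
$S_\nu\tilde E_{s'}\le C\tilde E_{\nu+s'}$. This handles the term
$(1+s')^{-2}$. It also gives $S_se^{-\rho}\le C\tilde E_s$, since
$e^{-\rho}\le C\tilde E_0$. For the term $\rho^{-4}$, multiply the inequality
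by $(1+|z|)^{-4}$, sum over $z$ using (\ref{kk}), and integrate over $s'$ with
$\nu=s-s'$. The result is at most $Ck_s(y)$, as required. \eop

\end{document}
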